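\documentclass[10pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\xx}{\mathbf{x}}

\begin{document}
\title[A Short Proof of the Fefferman--Luli Theorem]{A Short Proof of the Fefferman--Luli Theorem on Systems of Equations for $C^m$ Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the linear system
\begin{equation}\label{system}
\sum_{j=1}^{M}A_{ij}(x)F_j(x)=f_i(x)\qquad(i=1,\dots,N;\ x\in\R^n),
\end{equation}
which we abbreviate to $AF=f$. An integer $m\geq0$ is prescribed, and the unknown $F$ must belong to $C^m(\R^n,\R^M)$.\footnote{Throughout, functions in $C^m$ or $C^\infty$ may grow arbitrarily at infinity.}

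\begin{problem}\label{problem}
Let the $A_{ij}$ be semialgebraic functions, continuous or not. For which $f\in C^\infty(\R^n,\R^N)$ does \eqref{system} have a $C^m$ solution?
\end{problem}

The answer can involve more than $m$ derivatives of $f$. For instance, a continuous solution of the Epstein--Hochster equation $x^2F_1+y^2F_2+xyz^2F_3=f$ can exist only if $\partial_x\partial_y\partial_zf(0)=0$; see \cite{EH,FL}. Fefferman and Luli \cite{FL} answered Problem \ref{problem} as follows.

\begin{theorem}\label{main}
Given $m\geq0$ and an $N\times M$ matrix $A$ of semialgebraic functions on $\R^n$, there are finitely many operators
\[
L_\nu f(x)=\sum_{i=1}^N\sum_{|\beta|\leq\bar m}a_{\nu i\beta}(x)\,\partial^\beta f_i(x),
\]
with semialgebraic coefficients $a_{\nu i\beta}$, such that the following are equivalent for $f\in C^\infty(\R^n,\R^N)$.
\begin{itemize}
\item The system \eqref{system} has a solution $F\in C^m(\R^n,\R^M)$.
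\item Every $L_\nu f$ vanishes identically on $\R^n$.
\end{itemize}
\end{theorem}

See Fefferman--Koll\'ar \cite{FKo} for earlier work on $m=0$, and \cite{BC,BCM,JL} for later work on semialgebraic solutions and on inequalities.

The proof of Theorem \ref{main} in \cite{FL} is the only one we know of. It starts from the criterion for solvability by iterated Glaeser refinement \cite{F06,FL14}, which rests on Fefferman's solution of Whitney's extension problem. It then follows the dependence on $f$ through every refinement, using two propositions on the boundedness and the limits of semialgebraic quadratic forms. A further argument passes from compact sets to $\R^n$.

Here we give a short, self-contained proof. It does not use the Glaeser criterion or any extension theorem. We quote only Taylor's theorem, Helly's theorem, the separation of convex sets, and the textbook facts on semialgebraic sets listed in Section \ref{prelim}.

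The idea is to gain a H\"older exponent and then spend part of it. We show that there is an $\alpha>0$, depending only on $A$ and $m$, such that a smooth $f$ admitting a $C^m$ solution satisfies $C^{m,\alpha}$ estimates on small finite sets. To get back to a $C^m$ solution, we can then afford a finiteness principle that loses half of $\alpha$. Such a principle turns out to have an easy proof.

To state it, let $\PP$ be the space of $\R^M$-valued polynomials of degree at most $m$ on $\R^n$, and set
\[
D=\dim\PP,\qquad l_*=2D+2,\qquad k=(D+1)^{l_*}.
\]

\begin{theorem}\label{finite}
Let $0<\alpha\leq1$, and let the $A_{ij}$ and $f_i$ be arbitrary functions on $\R^n$. Suppose that each bounded $X\subset\R^n$ admits a constant $\Lambda$ with the following property. Whenever $x_1,\dots,x_k\in X$ are distinct points at mutual distances at most $1$, there are $P_1,\dots,P_k\in\PP$ such that
\begin{equation}\label{field}
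\begin{gathered}
A(x_i)P_i(x_i)=f(x_i),\qquad|\partial^\beta P_i(x_i)|\leq\Lambda,\\
|\partial^\beta(P_i-P_j)(x_i)|\leq\Lambda|x_i-x_j|^{m+\alpha-|\beta|}
\end{gathered}
\end{equation}
for all $i,j$ and $|\beta|\leq m$. Then \eqref{system} has a $C^m$ solution whose $m^{\text{th}}$ derivatives are locally H\"older continuous with exponent $\alpha/2$.
\end{theorem}

We outline the two proofs. For Theorem \ref{finite}, we introduce seminorms $\|g\|_{l,B}$ that measure how well $AF=g$ can be solved by polynomials along $l$ nested balls inside a ball $B$. Helly's theorem bounds them in terms of \eqref{field}. A dimension count shows that they stop growing, up to a constant, at $l=l_*$. We can therefore pass from scale $\delta$ to scale $\rho\delta$, over and over, at the cost of a factor independent of $\rho$. For small $\rho$, the H\"older exponent pays for these factors.

For Theorem \ref{main}, duality turns \eqref{field} into a bound on a single semialgebraic family of linear forms in $f$. One application of Proposition \ref{forms} below converts that bound into differential equations, and also produces $\alpha$. As a by-product, the solution in Theorem \ref{main} can always be taken locally in $C^{m,\alpha/2}$.

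Several ingredients come from earlier work.
\begin{itemize}
\item Steps 2 and 3 in the proof of Proposition \ref{forms} condense the induction on dimension in \cite[Section 4]{FL}, including the growth estimate that \cite{FL} credits to Paw\l ucki. The cutoff argument in Section \ref{proofmain} is also from \cite{FL}. In one variable, a gain of exponent like ours appears in \cite{JL}.
\item Finiteness principles originate with Brudnyi and Shvartsman \cite{BS}. Versions with no loss of exponent are proved in \cite{F05,FL14,FIL,CFIK} by much longer arguments. Our seminorms, and our use of Helly's theorem, are modeled on the convex sets $\Gamma_l$ of \cite{FK,FIL}.
\item The dimension count in Lemma \ref{stable} is a quantitative analogue of the argument that Glaeser refinements terminate \cite{G,BMP,F06}. Shvartsman \cite{S} proves a related stabilization for low-dimensional Lipschitz selections.
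\end{itemize}
We have not seen Lemma \ref{stable}, the resulting proof of Theorem \ref{finite}, or the reduction of Theorem \ref{main} to Theorem \ref{finite} elsewhere.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $\PP^{(r)}(\R^n,\R^I)$ for the $\R^I$-valued polynomials of degree at most $r$ on $\R^n$, and $J^{(r)}_xF$ for the Taylor polynomial of order $r$ of $F$ at $x$. Balls $B(x,\delta)$ are closed and have positive radius. A \emph{modulus} is a continuous function $\omega:[0,1]\to[0,\infty)$ with $\omega(0)=0$. A supremum of nonnegative quantities over the empty set is $0$, and $\inf\emptyset=\infty$.

\subsection{Semialgebraic sets and functions}
We use the following facts; see \cite{BCR}.
\begin{itemize}
\item A set defined from semialgebraic sets by a first-order formula is semialgebraic (Tarski--Seidenberg). This covers all the closures, suprema, families of subspaces and orthogonal projections below.
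\item The graph of a semialgebraic map has the same dimension as its domain. A nonempty semialgebraic set $S$ satisfies $\dim(\overline S\setminus S)<\dim S$, where $\dim\emptyset=-1$.
\item A semialgebraic function of $\sigma\in(0,1]$ either vanishes for all small $\sigma$, or is asymptotic as $\sigma\to0$ to $c\sigma^\kappa$, with $c\neq0$ and $\kappa$ rational (Puiseux).
\end{itemize}
We regard $[0,\infty]$ as a compact semialgebraic set via $u\mapsto u/(1+u)$.

\subsection{Growth of semialgebraic functions}
The first lemma is a standard form of the \L ojasiewicz inequality with parameters.

\begin{lemma}\label{growth}
Let $h:Y\times(0,1]\to\R$ be semialgebraic. There is an integer $K\geq1$ such that, for each $y\in Y$, we have $h(y,\sigma)=O(\sigma^{-K})$ as $\sigma\to0$, and $h(y,\sigma)=O(\sigma^{1/K})$ if $h(y,\sigma)\to0$.
\end{lemma}

\begin{proof}
Describe the graph of $h$ by sign conditions on finitely many polynomials, and let $K$ be the sum of their degrees. Fix $y$, and let $\Phi$ be the product of those that do not become identically zero. The graph of $h(y,\cdot)$ has no interior, so $\Phi(\sigma,h(y,\sigma))=0$. If $h(y,\sigma)\sim c\sigma^\kappa$, then two distinct terms of $\Phi(\sigma,h(y,\sigma))$ must have the same order in $\sigma$. Hence $\kappa$ is a quotient of integers of absolute value at most $K$.
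\end{proof}

The next lemma is the source of the H\"older exponent. Let $\Sigma\subset[0,1]^q\times[0,\infty]^q$. We say that a modulus $\omega$ \emph{works for} $\Sigma$ if each $(d,u)\in\Sigma$ satisfies $u_e\leq\omega(d_e)$ for at least one index $e\in\{1,\dots,q\}$.

\begin{lemma}\label{power}
Let $(\Sigma_y)_{y\in Y}$ be a semialgebraic family of subsets of $[0,1]^q\times[0,\infty]^q$. There is a rational $\alpha\in(0,1]$ such that, for each $y$, if some modulus works for $\Sigma_y$, then so does some constant multiple of $\sigma^\alpha$.
\end{lemma}

\begin{proof}
We induct on $q$. For $q=0$ the hypothesis says that $\Sigma_y$ is empty, and there is nothing to prove. For $q\geq1$, after splitting the family into $q$ pieces and relabeling, we may assume that $d_1=\min_ed_e$ on every $\Sigma_y$.

Let $\Sigma_y'$ be the image of $\overline{\Sigma_y}\cap\{d_1=0<u_1\}$ under the map that forgets $d_1,u_1$. The induction hypothesis gives an exponent $\alpha'$ for this family. For $\Lambda\geq0$, define a continuous function with values in $[0,\infty]$ by
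\[
\psi_\Lambda(d,u)=\min\bigl\{u_1,\ (u_2-\Lambda d_2^{\alpha'})_+,\ \dots,\ (u_q-\Lambda d_q^{\alpha'})_+\bigr\}.
\]
Let $K$ be given by Lemma \ref{growth}, with parameters $(y,\Lambda)$, for the function
\[
h(y,\Lambda,\sigma)=\sup\{\min(1,\psi_\Lambda(d,u)):(d,u)\in\Sigma_y,\ d_1\leq\sigma\}.
\]

Suppose $\omega$ works for $\Sigma_y$. By continuity it works for $\overline{\Sigma_y}$, hence for $\Sigma'_y$, since $\omega(0)=0$. So $\Lambda\sigma^{\alpha'}$ works for $\Sigma'_y$ for some $\Lambda$. This means that $\psi_\Lambda=0$ on $\overline{\Sigma_y}\cap\{d_1=0\}$. By compactness, $h(y,\Lambda,\sigma)\to0$ as $\sigma\to0$, and therefore $h(y,\Lambda,\sigma)=O(\sigma^{1/K})$. Since also $\psi_\Lambda\leq\max\omega$ on $\Sigma_y$, we get $\psi_\Lambda\leq\Lambda'd_1^{1/K}$ on $\Sigma_y$ for some $\Lambda'$. Thus each point of $\Sigma_y$ has an index $e$ with
\[
u_e\leq\Lambda d_e^{\alpha'}+\Lambda'd_1^{1/K}\leq(\Lambda+\Lambda')\,d_e^{\alpha},\qquad\text{where }\alpha=\min(\alpha',1/K).\qedhere
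\]
\end{proof}

\section{Semialgebraic Linear Forms and $C^\infty$ Functions}\label{linear}

\subsection{Setup}
Let $T$ be a semialgebraic set. Suppose the following depend semialgebraically on $t\in T$:
\begin{itemize}
\item a point $p(t)\in\R^{\bar n}$;
\item a linear form $\lambda_t$ on $\PP^{(r)}(\R^{\bar n},\R^I)$;
\item numbers $c_e(t)\geq0$ and $d_e(t)\in[0,1]$, for $e=1,\dots,q$.
\end{itemize}
For $g\in C^\infty(\R^{\bar n},\R^I)$ and a modulus $\omega$, set
\[
\lambda[g](t)=\lambda_t\bigl(J^{(r)}_{p(t)}g\bigr),\qquad w_\omega(t)=\sum_{e=1}^qc_e(t)\,\omega(d_e(t)).
\]
We write $w_\alpha$ for $w_\omega$ when $\omega(\sigma)=\sigma^\alpha$.

A function $\phi$ on $T$ is \emph{controlled} if, for each bounded $X\subset\R^{\bar n}$, there is a modulus $\omega$ with $|\phi|\leq w_\omega$ on $p^{-1}(X)$. It is \emph{$\alpha$-controlled} if $\omega$ can always be taken to be a multiple of $\sigma^\alpha$. Both classes are vector spaces, and the second grows as $\alpha$ decreases.

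\subsection{The main proposition on linear forms}

\begin{proposition}\label{forms}
There are an $\alpha\in(0,1]$ and a finite list $\LL$ of linear differential operators with semialgebraic coefficients such that, for $g\in C^\infty(\R^{\bar n},\R^I)$,
\[
\lambda[g]\text{ is controlled}\ \Longrightarrow\ \LL g=0\text{ on }\R^{\bar n}\ \Longrightarrow\ \lambda[g]\text{ is $\alpha$-controlled}.
\]
\end{proposition}

\begin{proof}
We induct on the dimension of $Z=p(T)$, for all $r$ at once. The case of empty $T$ is trivial. Fix a Euclidean norm $|\cdot|$ on $\PP^{(r)}(\R^{\bar n},\R^I)$.

\underline{Step 1: One fiber of $p$.} For $z\in\R^{\bar n}$ and $Q\in\PP^{(r)}(\R^{\bar n},\R^I)$, let $\Sigma_{z,Q}$ consist of the points $(d(t),u(t))$ with $p(t)=z$ and $\lambda_t(Q)\neq0$, where $u_e(t)=|\lambda_t(Q)|/c_e(t)\in(0,\infty]$. Let $\alpha_1$ be the exponent given by Lemma \ref{power} for this family. If $|\lambda_t(Q)|\leq w_\omega(t)$ on $p^{-1}(z)$, then the modulus $q\omega$ works for $\Sigma_{z,Q}$. Consequently $Q$ belongs to the vector space
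\[
V_z=\{Q:\text{for some }\Lambda,\ |\lambda_t(Q)|\leq\Lambda w_{\alpha_1}(t)\text{ for all }t\in p^{-1}(z)\}.
\]
This space depends semialgebraically on $z$. Let $\Pi_z$ be the orthogonal projection onto it. We have shown that if $\lambda[g]$ is controlled, then
\begin{equation}\label{first}
(1-\Pi_z)J^{(r)}_zg=0\qquad\text{for all }z\in\R^{\bar n}.
\end{equation}
This is a finite system of linear differential equations with semialgebraic coefficients.

\underline{Step 2: Growth of the constants.} For $z\in Z$, let $a(z)\geq0$ be the least number such that
\begin{equation}\label{defa}
|\lambda_t(\Pi_zQ)|\leq a(z)\,|Q|\,w_{\alpha_1}(t)\qquad\text{for all }Q\text{ and all }t\in p^{-1}(z).
\end{equation}
It is finite because $V_z$ has a finite basis, and it is semialgebraic in $z$. Let $Z'$ be the closed semialgebraic set of points near which $a$ is unbounded. If $S$ is the graph of $1/(1+a)$, then $Z'\times\{0\}\subset\overline S\setminus S$. Hence $\dim Z'<\dim Z$.

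By compactness, $\sup\{a(z):z\in Z,\ |z|\leq R,\ \dist(z,Z')\geq\sigma\}$ is finite for all $R,\sigma>0$. Lemma \ref{growth} therefore gives an integer $K$ such that
\begin{equation}\label{loj}
a(z)\min(1,\dist(z,Z'))^K\quad\text{is bounded on bounded subsets of }Z.
\end{equation}

\underline{Step 3: Moving the jets to $Z'$.} Let $T'=\{t\in T:\dist(p(t),Z')\leq1\}$. For $t\in T'$, write $z=p(t)$, and let $z'=p'(t)$ be the lexicographically first of the points of $Z'$ nearest to $z$. Define
\[
\lambda'_t(Q)=\lambda_t\bigl(\Pi_zJ^{(r)}_zQ\bigr)\qquad\text{for }Q\in\PP^{(r+K)}(\R^{\bar n},\R^I).
\]
Since $p'(T')\subset Z'$, the induction hypothesis applies to $T',p',\lambda'$ with the same $c_e,d_e$. It provides $\alpha'$ and $\LL'$. As $|p-p'|\leq1$, the notions of control on $T'$ defined by $p$ and by $p'$ agree.

Suppose $g$ satisfies \eqref{first}. Then $\lambda[g]$ is $\alpha_1$-controlled on $T\setminus T'$, by \eqref{defa} and \eqref{loj}. For $t\in T'$ with $z$ in a bounded set, \eqref{defa} and Taylor's theorem give
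\[
\bigl|\lambda[g](t)-\lambda'[g](t)\bigr|=\Bigl|\lambda_t\Bigl(\Pi_zJ^{(r)}_z\bigl(g-J^{(r+K)}_{z'}g\bigr)\Bigr)\Bigr|\leq\Lambda\,a(z)\,|z-z'|^K\,w_{\alpha_1}(t).
\]
By \eqref{loj}, the difference $\lambda[g]-\lambda'[g]$ is thus $\alpha_1$-controlled on $T'$.

Let $\LL$ consist of $\LL'$ and the operators in \eqref{first}, and let $\alpha=\min(\alpha_1,\alpha')$. If $\lambda[g]$ is controlled, then \eqref{first} holds, so $\lambda'[g]$ is controlled, and so $\LL'g=0$. If $\LL g=0$, then \eqref{first} holds and $\lambda'[g]$ is $\alpha'$-controlled, so $\lambda[g]$ is $\alpha$-controlled.
\end{proof}

\section{Seminorms and Their Refinements}\label{seminorms}

In this section and the next, $A$ is an arbitrary matrix of functions, $0<\alpha\leq1$, and $s=m+\alpha$. The letter $C$ denotes constants that depend only on $m,n,M$; constants $C(l)$ may also depend on $l$.

\subsection{Definitions and elementary properties}
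For a ball $B=B(x,\delta)$, a polynomial $P\in\PP$ and a smooth $\R^M$-valued function $G$, set
\[
|P|_B=\Bigl(\sum_{|\beta|\leq m}\delta^{2(|\beta|-s)}|\partial^\beta P(x)|^2\Bigr)^{1/2},\qquad[G]_B=\max_{|\beta|\leq m+1}\delta^{|\beta|-s}\sup_B|\partial^\beta G|.
\]
Expanding $P$ about the center, we see that $[P]_B\leq C|P|_B$. Expanding about $x'$ and using $s\geq m$, we get
\begin{equation}\label{compare}
|P|_{B(x,\delta)}\leq C_0|P|_{B(x',\delta')}\qquad\text{if }|x-x'|\leq3\delta\text{ and }\delta'\leq3\delta,
\end{equation}
where $C_0\geq1$ depends only on $m,n$. In particular, $|P|_B\leq C_0|P|_{B'}$ whenever $B'\subset B$. Since $s\leq m+1$, Taylor's theorem gives, for $x'\in B$,
\begin{equation}\label{taylor}
|J^{(m)}_{x'}G|_B\leq C[G]_B,\qquad\text{and}\qquad[G-J^{(m)}_{x'}G]_{B'}\leq C[G]_B\ \text{ if }B'=B(x',\delta')\subset B.
\end{equation}

For any function $g:\R^n\to\R^N$, we define $\|g\|_{l,B}\in[0,\infty]$ by recursion on $l$:
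\begin{align}
\|g\|_{0,B}&=\sup_{x\in B}\ \inf\{|P|_B:P\in\PP,\ A(x)P(x)=g(x)\},\notag\\
\|g\|_{l+1,B}&=\sup_{B'\subset B}\ \inf_{P\in\PP}\bigl(|P|_B+\|g-AP\|_{l,B'}\bigr).\label{refine}
\end{align}
Here $B'$ runs over all balls contained in $B$, including $B$ itself.

By induction, $\|\cdot\|_{l,B}$ is subadditive and absolutely homogeneous, and it depends only on $g|_B$. Also,
\begin{equation}\label{basic}
\|AP\|_{l,B}\leq|P|_B\qquad\text{and}\qquad\|g\|_{l,B}\leq\|g\|_{l+1,B}.
\end{equation}
For the first inequality, use $P$ itself in the infimum. For the second, take $B'=B$ and apply the first. The infima above are attained when finite; in \eqref{refine}, this is because the expression is then continuous and coercive in $P$, by \eqref{basic}. Finally, \eqref{compare} and the definitions give
\begin{equation}\label{restrict}
\|g\|_{l,B(x,\delta)}\leq C_0\|g\|_{l,B(y,3\delta)}\qquad\text{if }|x-y|\leq2\delta.
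\end{equation}

\begin{lemma}\label{mult}
Let $B$ have radius $\delta$. Let $\theta$ be a smooth scalar function with $|\partial^\beta\theta|\leq\delta^{-|\beta|}$ on $B$ for $|\beta|\leq m+1$. Then, for all $g$ and all smooth $G$,
\[
\|\theta g+AG\|_{l,B}\leq C(l)\bigl(\|g\|_{l,B}+[G]_B\bigr).
\]
\end{lemma}

\begin{proof}
For $P\in\PP$, the function $H=\theta P+G$ satisfies $[H]_B\leq C(|P|_B+[G]_B)$. If $A(x)P(x)=g(x)$, then $AJ^{(m)}_xH$ agrees with $\theta g+AG$ at $x$. By \eqref{taylor}, this settles $l=0$.

To pass from $l$ to $l+1$, let $B'\subset B$ have center $x'$, let $P$ attain the infimum in \eqref{refine}, and put $J=J^{(m)}_{x'}H$. Then
\[
\theta g+AG-AJ=\theta(g-AP)+A(H-J).
\]
The hypothesis on $\theta$ persists on $B'$. By the case $l$ and \eqref{taylor},
\[
|J|_B+\|\theta g+AG-AJ\|_{l,B'}\leq C(l+1)\bigl(|P|_B+\|g-AP\|_{l,B'}+[G]_B\bigr).\qedhere
\]
\end{proof}

\subsection{Finite sets}
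Let $S$ be a nonempty finite subset of a ball $B$. We say that $g$ is \emph{$\Lambda$-solvable on $(S,B)$} if there are $P_x\in\PP$, for $x\in S$, such that
\[
A(x)P_x(x)=g(x),\qquad|P_x|_B\leq\Lambda,\qquad|P_x-P_y|_{B(x,|x-y|)}\leq\Lambda\quad(x\neq y).
\]

\begin{lemma}\label{helly}
If $g$ is $\Lambda$-solvable on $(S,B)$ whenever $\#S\leq(D+1)^l$, then $\|g\|_{l,B}\leq C(l)\Lambda$.
\end{lemma}

\begin{proof}
For $l=0$ this is the definition. Assume the lemma for $l$ and its hypothesis for $l+1$, and fix $B'\subset B$. For nonempty $S\subset B'$ with $\#S\leq(D+1)^l$, let
\[
\Gamma(S)=\{P\in\PP:|P|_B\leq\Lambda,\text{ and }g-AP\text{ is $C_0\Lambda$-solvable on }(S,B')\}.
\]
This is a compact convex set. Given $D+1$ such sets $S_0,\dots,S_D$, take polynomials $P_x$ showing that $g$ is $\Lambda$-solvable on $(\bigcup_iS_i,B)$, and fix $y\in\bigcup_iS_i$. By \eqref{compare}, $|P_x-P_y|_{B'}\leq C_0\Lambda$. The polynomials $P_x-P_y$ therefore show that $P_y\in\Gamma(S_i)$ for every $i$.

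By Helly's theorem in the $D$-dimensional space $\PP$, some $P$ lies in all the $\Gamma(S)$. It satisfies $|P|_B\leq\Lambda$ and, by the case $l$, $\|g-AP\|_{l,B'}\leq C(l)C_0\Lambda$.
\end{proof}

\subsection{Stabilization}

\begin{lemma}[Main Lemma]\label{stable}
For every $g$ and every ball $B$, we have $\|g\|_{l_*+1,B}\leq C\|g\|_{l_*,B}$.
\end{lemma}

\begin{proof}
Put $l_j=l_*-2j$ for $0\leq j\leq D+1$. By downward induction on $j$, we find constants $\eta_j,C_j>0$, depending only on $m,n,M$, for which the following holds for every ball $B$.
\begin{itemize}
\item[$(*)_j$] Suppose $U\subset\PP$ is a $j$-dimensional subspace with $\|Au\|_{l_j,B}\leq\eta_j|u|_B$ for all $u\in U$. Then $\|g\|_{l_j+1,B}\leq C_j\|g\|_{l_j,B}$ for all $g$.
\end{itemize}
Statement $(*)_{D+1}$ is vacuous, and $(*)_0$ is the lemma.

Let $j\leq D$ and assume $(*)_{j+1}$. Write $l=l_j$, so that $l_{j+1}=l-2\geq0$. Let $\eta=\eta_j\in(0,1)$ be a small constant, to be fixed below; the constants called $C$ do not depend on it. Let $B$ and $U$ be as in $(*)_j$. By homogeneity, we may suppose that $\|g\|_{l,B}\leq1$.

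Given $B'\subset B$, use \eqref{refine} to choose $P_1$ with
\[
|P_1|_B+\|g-AP_1\|_{l-1,B'}\leq1.
\]
Given next $B''\subset B'$, choose $P_2$ such that $h=g-AP_1-AP_2$ satisfies
\[
|P_2|_{B'}+\|h\|_{l-2,B''}\leq1.
\]
We will show that
\begin{equation}\label{goal}
\|h\|_{l-1,B''}\leq C'
\end{equation}
for a constant $C'$ depending only on $m,n,M$. Since $P_1$ does not depend on $B''$, this gives $\|g-AP_1\|_{l,B'}\leq1+C'$. Hence $\|g\|_{l+1,B}\leq2+C'$, which is $(*)_j$.

We can also go from $B$ to $B''$ in one step: there is a $P_3$ with $|P_3|_B+\|g-AP_3\|_{l-1,B''}\leq1$. Put $R=P_3-P_1-P_2$. By \eqref{compare} and \eqref{basic},
\begin{equation}\label{R}
|R|_B\leq C,\qquad\|h-AR\|_{l-1,B''}\leq1,\qquad\|AR\|_{l-2,B''}\leq2.
\end{equation}

Next we carry $U$ down to $B''$. Let $u_1,\dots,u_j$ be a basis of $U$, orthonormal for $|\cdot|_B$. By \eqref{refine}, there are $v_i\in\PP$ with $|v_i|_B+\|A(u_i-v_i)\|_{l-1,B''}\leq\eta$. If $\eta\sqrt D\leq1/2$, then $|\sum a_i(u_i-v_i)|_B\geq|a|/2$ for all $a\in\R^j$. So the $u_i-v_i$ span a $j$-dimensional space $U''$, and
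\begin{equation}\label{U}
\|Au\|_{l-1,B''}\leq C\eta|u|_B\leq C\eta|u|_{B''}\qquad\text{for }u\in U''.
\end{equation}

Write $R=u+R'$, where $u\in U''$ and $R'$ is orthogonal to $U''$ for $|\cdot|_{B''}$. Then $|u|_B\leq|R|_B+|R'|_B\leq C(1+|R'|_{B''})$. By \eqref{U},
\begin{equation}\label{u}
\|Au\|_{l-1,B''}\leq C\eta\,(1+|R'|_{B''}).
\end{equation}

\underline{Case 1:} $|R'|_{B''}\leq1/\eta$. Writing $h=(h-AR)+Au+AR'$, we obtain from \eqref{R}, \eqref{u} and \eqref{basic} that $\|h\|_{l-1,B''}\leq C+1/\eta$.

\underline{Case 2:} $|R'|_{B''}>1/\eta$. The same three estimates give
\[
\|AR'\|_{l-2,B''}\leq2+C\eta\,(1+|R'|_{B''})\leq C\eta|R'|_{B''}.
\]
Together with \eqref{U} and orthogonality, this shows that $\|Av\|_{l-2,B''}\leq C\eta|v|_{B''}$ for all $v$ in the $(j+1)$-dimensional space $U''\oplus\R R'$. We fix $\eta$ so small that this last $C\eta$ is at most $\eta_{j+1}$. Then $(*)_{j+1}$ applies on $B''$, and
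\[
\|h\|_{l-1,B''}\leq C_{j+1}\|h\|_{l-2,B''}\leq C_{j+1}.
\]

Thus \eqref{goal} holds in both cases.
\end{proof}

\section{Proof of Theorem \ref{finite}}

\begin{proof}
Let $0<\rho\leq1/3$ be a constant to be chosen, and put $\delta_j=\rho^j/2$. We construct smooth functions $G_0,G_1,\dots$ and keep track of the errors $g_j=f-A(G_0+\dots+G_{j-1})$ through
\[
\Lambda_j(x)=\sup_{|y-x|\leq\delta_j}\|g_j\|_{l_*,B(y,\delta_j)}.
\]
Here $g_0=f$. A subset of a ball of radius $1/2$ with at most $k$ points can be enlarged, within that ball, to one with exactly $k$ points. So \eqref{field}, \eqref{compare} and Lemma \ref{helly} show that $\Lambda_0$ is locally bounded.

Suppose $g_j$ is defined and $\Lambda_j$ is finite everywhere. Rescaling a fixed periodic partition of unity, write $1=\sum_i\theta_i$ on $\R^n$, where
\begin{itemize}
\item $\theta_i$ is smooth and supported in a ball $B(x_i,\delta_{j+1})$;
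\item $|\partial^\beta\theta_i|\leq C\delta_{j+1}^{-|\beta|}$ for $|\beta|\leq m+1$;
\item each ball of radius $\delta_{j+1}$ meets at most $C$ of the $B(x_i,\delta_{j+1})$.
\end{itemize}
Since $3\delta_{j+1}\leq\delta_j$, Lemma \ref{stable} and \eqref{refine} provide $P_i\in\PP$ with
\begin{equation}\label{Pi}
|P_i|_{B(x_i,\delta_j)}+\|g_j-AP_i\|_{l_*,B(x_i,3\delta_{j+1})}\leq C\|g_j\|_{l_*,B(x_i,\delta_j)}.
\end{equation}
Set $G_j=\sum_i\theta_iP_i$. Then $g_{j+1}=\sum_i\theta_i\,(g_j-AP_i)$.

Let $|y-x|\leq\delta_{j+1}$. At most $C$ terms of the last sum are nonzero on $B(y,\delta_{j+1})$. For each of them, $|x_i-y|\leq2\delta_{j+1}$, and hence $|x_i-x|\leq\delta_j$. Applying Lemma \ref{mult}, \eqref{restrict} and \eqref{Pi} to each term, we get
\begin{equation}\label{step}
\Lambda_{j+1}(x)\leq C_*\Lambda_j(x),
\end{equation}
where $C_*$ depends only on $m,n,M$, and not on $\rho$. From \eqref{Pi} we also get
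\[
|\partial^\beta G_j(x)|\leq C\Lambda_j(x)\,\delta_j^{s}\,\delta_{j+1}^{-|\beta|}\qquad(|\beta|\leq m+1).
\]

Now choose $\rho$ so small that $C_*\leq\rho^{-\alpha/2}$. Then \eqref{step} gives $\Lambda_j\leq\delta_j^{-\alpha/2}\Lambda_0$, and so
\[
|\partial^\beta G_j(x)|\leq C\rho^{-m-1}\Lambda_0(x)\,\delta_j^{m+\alpha/2-|\beta|}\qquad(|\beta|\leq m+1).
\]
Hence $F=\sum_jG_j$ converges in $C^m$ on compact sets. For $|\beta|=m$ and $x,y$ in a fixed ball, $|\partial^\beta F(x)-\partial^\beta F(y)|$ is at most a constant times $\sum_j\delta_j^{\alpha/2}\min(1,|x-y|/\delta_j)$, which is $O(|x-y|^{\alpha/2})$.

Finally, fix $x$. By \eqref{basic}, $\|g_j\|_{0,B(x,\delta_j)}\leq\Lambda_j(x)$. So $g_j(x)=A(x)v_j$ for a vector $v_j$ with $|v_j|\leq\delta_j^s\Lambda_j(x)\to0$. Therefore $A(x)F(x)=f(x)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}
Call $f\in C^\infty(\R^n,\R^N)$ \emph{solvable} if \eqref{system} has a $C^m$ solution. Define a smooth function on $(\R^n)^k$ by
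\[
\hat f(\xx)=(f(x_1),\dots,f(x_k)),\qquad\xx=(x_1,\dots,x_k).
\]

\underline{The linear forms.} Let $\Omega$ be the set of $\xx$ with $0<|x_i-x_j|\leq1$ for all $i\neq j$. For $\xx\in\Omega$, let $\xi_1,\dots,\xi_q$ be the following linear forms in $\vec P=(P_1,\dots,P_k)\in\PP^k$, each with an associated number $d_e$:
\begin{itemize}
\item the components of $\partial^\beta P_i(x_i)$ for $|\beta|\leq m$, with $d_e=1$;
\item the components of $|x_i-x_j|^{|\beta|-m}\,\partial^\beta(P_i-P_j)(x_i)$ for $|\beta|\leq m$ and $i\neq j$, with $d_e=|x_i-x_j|$.
\end{itemize}
Write $\mathcal A\vec P=(A(x_1)P_1(x_1),\dots,A(x_k)P_k(x_k))$. Let $T$ be the semialgebraic set of all $t=(\xx,\mu,b)\in\Omega\times(\R^N)^k\times\R^q$ such that
\begin{equation}\label{T}
\mu\cdot\mathcal A\vec P=\sum_eb_e\,\xi_e(\vec P)\qquad\text{for all }\vec P\in\PP^k.
\end{equation}
We are in the setting of Section \ref{linear}, with $p(t)=\xx$, $r=0$, $\lambda_t(v)=\mu\cdot v$ and $c_e(t)=|b_e|$. Thus $\lambda[\hat f](t)=\mu\cdot\hat f(\xx)$. Let $\alpha$ and $\LL$ be given by Proposition \ref{forms}. We claim that
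\begin{equation}\label{equiv}
f\text{ is solvable}\iff\LL\hat f=0\text{ on }(\R^n)^k.
\end{equation}

Suppose $AF=f$ with $F\in C^m$, and take $P_i=J^{(m)}_{x_i}F$. For $\xx\in\Omega$ in a given bounded set, Taylor's theorem provides a modulus $\omega$ with $|\xi_e(\vec P)|\leq\omega(d_e)$ for all $e$. Since $\mathcal A\vec P=\hat f(\xx)$, it follows from \eqref{T} that $\lambda[\hat f]$ is controlled. Hence $\LL\hat f=0$.

Conversely, suppose $\LL\hat f=0$, and let $X\subset\R^n$ be bounded. Since $\lambda[\hat f]$ is $\alpha$-controlled, there is a $\Lambda$ such that
\begin{equation}\label{dual}
|\mu\cdot\hat f(\xx)|\leq\Lambda\sum_e|b_e|\,d_e^\alpha\qquad\text{for }(\xx,\mu,b)\in T\text{ with }\xx\in X^k.
\end{equation}
Fix $\xx\in\Omega\cap X^k$. We assert that the subspace $\{(\mathcal A\vec P,\xi(\vec P)):\vec P\in\PP^k\}$ meets the compact convex set $\{\hat f(\xx)\}\times\prod_e[-\Lambda d_e^\alpha,\Lambda d_e^\alpha]$. If not, some linear form $(v,y)\mapsto\mu\cdot v-b\cdot y$ vanishes on the first set and is positive on the second. Then $(\xx,\mu,b)\in T$, and \eqref{dual} fails. A common point of the two sets gives polynomials satisfying \eqref{field}, with $\sqrt M\Lambda$ in place of $\Lambda$. By Theorem \ref{finite}, $f$ is solvable. This proves \eqref{equiv}.

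\underline{Separating the points.} Let $\bar m$ bound the orders of the operators in $\LL$. Each component of $\hat f$ depends on only one of the $x_i$. Therefore
\[
\LL\hat f(\xx)=\sum_{i=1}^k\Theta_i(\xx)\,J^{(\bar m)}_{x_i}f,
\]
where the $\Theta_i(\xx)$ are linear maps depending semialgebraically on $\xx\in(\R^n)^k$. For $x\in\R^n$, define
\[
W_x=\Bigl\{Q\in\PP^{(\bar m)}(\R^n,\R^N):\sum_{i:\,x_i=x}\Theta_i(\xx)Q=0\text{ for all }\xx\in(\R^n)^k\Bigr\}.
\]
This is a semialgebraic family of vector spaces.

If $J^{(\bar m)}_xf\in W_x$ for all $x$, then $\LL\hat f=0$, as we see by grouping together equal points $x_i$. So $f$ is solvable, by \eqref{equiv}. Conversely, let $f$ be solvable, and let $x$ and $\xx$ be given. Pick a smooth $\theta$ that equals $1$ near $x$ and vanishes near each $x_i\neq x$. Then $\theta f$ is solvable too, and \eqref{equiv} gives
\[
0=\LL\widehat{\theta f}(\xx)=\sum_{i:\,x_i=x}\Theta_i(\xx)\,J^{(\bar m)}_xf.
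\]
Thus $f$ is solvable if and only if $J^{(\bar m)}_xf\in W_x$ for all $x$.

We take the $L_\nu f(x)$ to be the coordinates of the orthogonal projection of $J^{(\bar m)}_xf$ onto $W_x^\perp$, for a fixed inner product. These operators have the required form, and the proof of Theorem \ref{main} is complete.
\end{proof}

The version of Theorem \ref{main} in which \eqref{system} is imposed only on a semialgebraic set $E$ is a special case. Indeed, replace $A$ by the block matrix $(\mathbb I_EA,\ \mathbb I_{\R^n\setminus E}\,\mathrm{Id})$, where $\mathbb I$ denotes an indicator function; the $N$ new unknowns can always be taken equal to $f$.

As in \cite{FL}, the $L_\nu$ are computable in principle. Every exponent used to construct them comes from Lemma \ref{growth}, where it is read off from the degrees of polynomials, and every set and function in that construction is obtained by elimination of quantifiers.

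\end{document}
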